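# Newton-type methods beyond ε^(−3/2): a one-sided Taylor bound and few Hessians suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curtis, Robinson and Samadi proved an $O(\varepsilon_1^{-3/2}+\varepsilon_2^{-3})$ bound for reaching approximate second-order stationarity when the Hessian is Lipschitz. We assume only that the even part of the Taylor remainder is bounded above by $L|h|^q$, where $3\le q\le4$. A single deterministic, parameter-free second-order method then needs $O(\varepsilon_1^{-q/(q-1)}+\varepsilon_2^{-q/(q-2)})$ evaluations. For $q=4$, this removes both the logarithmic factor and the Lipschitz assumptions from the best known bound. If a Hessian costs $m$ gradients, a randomized variant reduces the cost factor from $m$ to $m^{1-2/q}\log^{2/q}(2n)$. For second-order stationarity, this is a polynomial improvement even for Lipschitz Hessians. Finally, no deterministic second-order method beats the exponent $4/3$, even on quartic polynomials.

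## 1. Introduction

Let $f\in C^2(\mathbb R^n)$ have $f_*=\inf f>-\infty$. Write $g=\nabla f$, $H=\nabla^2f$ and $\Delta=f(x_0)-f_*$. The symbol $|\cdot|$ denotes the Euclidean or operator norm, and logarithms are to base 2. A point $x$ is *$(\varepsilon_1,\varepsilon_2)$-stationary* if
$$|g(x)|\le\varepsilon_1,\qquad H(x)\succeq-\varepsilon_2I .$$
We count exact evaluations of $f$, $g$ and $H$. Linear algebra is free.

### 1.1 Known results

**Lipschitz Hessian.** Curtis, Robinson and Samadi [1] show that at most $O(\varepsilon_1^{-3/2}+\varepsilon_2^{-3})$ iterates of their inexact Newton framework fail to be stationary, with curvature measured on the subspaces used to compute the steps. This is the rate of cubic regularization [2]. Carmon, Duchi, Hinder and Sidford [3] show that, in high dimension, every method needs $\Omega(\Delta L_p^{1/p}\varepsilon_1^{-(p+1)/p})$ evaluations when the $p$th derivative is $L_p$-Lipschitz. So the exponent $3/2$ is optimal for Lipschitz Hessians.

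**Lipschitz third derivative.** With second-order information, Doikov and Grapiglia [4] obtain $O(n+n^{1/3}\varepsilon_1^{-4/3})$. The best dimension-free bound is $\widetilde O(\varepsilon_1^{-4/3}+\varepsilon_2^{-2})$, due to He and Zhang [5]. They assume that both $H$ and $\nabla^3f$ are Lipschitz. For first-order stationarity, Tyurin et al. [6] use $O(\varepsilon_1^{-1})$ Hessians and $\widetilde O(\varepsilon_1^{-5/3})$ gradients.

**Expensive Hessians.** Suppose $H$ is Lipschitz and costs $m$ gradients. For first-order stationarity, the cost $m\varepsilon_1^{-3/2}$ was reduced to $O(m+m^{1/2}\varepsilon_1^{-3/2})$ by Doikov, Chayti and Jaggi [7]. Adil et al. [8] obtained $\widetilde O(m+m^{1/3}\varepsilon_1^{-3/2})$, Chen et al. [9] removed the logarithms, and Wu et al. [10] proved a matching lower bound.

These bounds do not give a prescribed curvature tolerance: the curvature guarantee in [7] worsens with the reuse period. For second-order stationarity without a bound on $|H|$, the best cost I know is $O(m(\varepsilon_1^{-3/2}+\varepsilon_2^{-3}))$ in the usual regime $\varepsilon_2\asymp\sqrt{\varepsilon_1}$.

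### 1.2 New results

Our only regularity assumption is that, for some $q\in[3,4]$ and $L\ge1$,
$$E_f(x,h):=f(x+h)+f(x-h)-2f(x)-h^TH(x)h\ \le\ L|h|^q\qquad\text{for all }x,h. \tag{E$_q$}$$
The restriction $L\ge1$ only reflects the algorithm's initial choice of units.

By Taylor's theorem, an $L_2$-Lipschitz Hessian gives (E$_3$) with constant $L_2/3$. A $\nu$-Hölder third derivative with constant $L_3$ gives (E$_{3+\nu}$) with constant $L_3/3$. The assumption is strictly weaker than these:

- The function $\sum_{k\ge0}8^{-k}\cos(2^kx)$ satisfies (E$_3$), since its $k$th term contributes at most $\min\{2^kh^4/12,\,2^{1-k}h^2\}$. Its second derivative is a nowhere differentiable Weierstrass function.
- The function $|x|^4-\sum_i|a_i^Tx-b_i|^3$ satisfies (E$_4$) with $L=2$ for all data $a_i,b_i$, since $-|t|^3$ has a concave second derivative. Its Hessian is not Lipschitz, and in general it is not $C^3$.

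For $\varepsilon_1,\varepsilon_2\in(0,1]$, put
$$N=\Delta\max\Big\{L^{\frac1{q-1}}\varepsilon_1^{-\frac q{q-1}},\ L^{\frac2{q-2}}\varepsilon_2^{-\frac q{q-2}}\Big\},\qquad
\Lambda=\log\big(2+\Delta+L+|H(x_0)|+\varepsilon_1^{-1}+\varepsilon_2^{-1}\big).$$

As in [1], our algorithms are not given the tolerances. They run indefinitely and maintain a reported point. An algorithm has *settled* once its reported point and all later reported points are $(\varepsilon_1,\varepsilon_2)$-stationary. All constants hidden below are absolute.

**Theorem 1.** There is a deterministic algorithm, whose only input is $x_0$, with the following property. For every $(q,L)$ for which (E$_q$) holds and all $\varepsilon_1,\varepsilon_2\in(0,1]$, it settles within $O(N+\Lambda^2)$ evaluations of $f$, $g$ and $H$.

For $q=3$, this is the rate of [1], in the full space and without a Lipschitz gradient or Hessian. For $q>3$, both exponents improve. For $q=4$, the bound is $O(\varepsilon_1^{-4/3}+\varepsilon_2^{-2})$, which improves [5] in both rate and hypotheses. By [3], the $\varepsilon_1$-term is optimal up to a constant for $q=3$ and $q=4$.

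**Theorem 2.** Assume (E$_q$). Let $T\ge1$ be an integer and put $\Lambda_T=\Lambda+\log(2nT)$. There is a randomized algorithm with inputs $x_0,q,T$ that settles after, in expectation,
$$O\big(N/T+\Lambda_T^2\big)$$
Hessian evaluations and
$$O\big((N+T\Lambda_T)\,T^{(q-2)/2}\log(2nT)+\Lambda_T^2\big)$$
function and gradient evaluations.

In particular, suppose a Hessian costs $m\in[1,n]$ function or gradient evaluations, and let $\ell=\log(2n)$. Then $T=\lceil(m/\ell)^{2/q}\rceil$ gives expected total cost
$$O\big(m^{1-2/q}\,\ell^{2/q}\,N+m(\Lambda+\ell)^2\big).$$

For Lipschitz Hessians, the leading cost of second-order stationarity thus falls from $mN$ to $m^{1/3}\ell^{2/3}N$. By [10], the exponent $1/3$ is optimal already for first-order stationarity. For Lipschitz third derivatives, the cost falls from $\widetilde O(mN)$ to $(m\ell)^{1/2}N$. The exponents in [6] correspond to the single choice $T\approx\varepsilon_1^{-1/3}$.

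**Theorem 3.** Let $\Delta,L,\varepsilon>0$ and $k=\lfloor\Delta L^{1/3}\varepsilon^{-4/3}/550\rfloor\ge1$. For every deterministic algorithm with access to $(f,g,H)$, there is a quartic polynomial $f$ on $\mathbb R^{2k}$ such that $f(0)-f_*\le\Delta$, $0\le E_f(x,h)\le L|h|^4$, and $|g|>\varepsilon$ at each of the first $k$ queries.

Hence Lipschitz bounds on derivatives of order four and higher cannot improve the exponent $4/3$ for such methods.

**Scope.** The algorithms are new, not instances of the framework in [1]. We impose (E$_q$) globally, whereas [1] needs smoothness only near its iterates. Our absolute constants are very large, and we make no claim of practical efficiency.

### 1.3 Ideas and credit

He and Zhang [5] run Newton's method on a proximal function and turn a large relative change of the Hessian into descent. An earlier use of the cubic term for descent is in [11]. Preconditioning with a stale Hessian comes from [8], and polynomial eigenvalue tests with a random start go back to [12].

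The main new tool is Lemma 5. It uses at most 125 function values to turn a relative Hessian variation of size $M$ into a decrease *proportional to $M$*, under (E$_q$) alone. The tests in our inner Newton loop can therefore become geometrically more lenient. When the loop is interrupted, the resulting decrease pays for all its iterations, which removes the logarithm. At a coarser scale, the same lemma pays for refreshing a stale Hessian.

## 2. Regularity or descent

**Lemma 4.** Let $\varphi\in C^2[-2,2]$ and $M\ge1$. Suppose that $|\varphi|\le M$ at the points $0,\pm1,\pm2$, and that
$$\varphi(t+h)+\varphi(t-h)-2\varphi(t)-\varphi''(t)h^2\le h^3\qquad(|t|\le1,\ 0<h\le1).$$
Then $|\varphi|\le35M$ and $|\varphi''|\le600M$ on $[-1,1]$. Moreover,
$$|\varphi''(s)-\varphi''(t)|\le1300M|s-t|^{1/2}\qquad(|s|,|t|\le\tfrac12).$$

*Proof.* Put $\psi=\varphi''$ and $\mathcal A_h\psi(t)=\int_{-1}^1(1-|u|)\psi(t+uh)\,du$. The hypothesis says $\mathcal A_h\psi(t)\le\psi(t)+h$.

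*A chord inequality.* Let $-1\le a<b\le1$. Let $\chi$ be the affine function agreeing with $\psi$ at $a$ and $b$, and let $\beta(t)=\sqrt{(t-a)(b-t)}$. We claim that
$$\psi\ge\chi-50\beta\quad\text{on }[a,b]. \tag{1}$$

Fix $t\in(a,b)$, and put $h=\min\{t-a,b-t\}$ and $l=(b-a)/2$. On $(t-h,t+h)$ we have $\beta^2\le4hl$ and $\beta\le l$. Hence $\beta''=-l^2/\beta^3\le-1/(4h)$ there. Since $\int_{-1}^1(1-|u|)u^2du=1/6$, we get $\mathcal A_h\beta(t)\le\beta(t)-h/48$.

Thus $v=\psi-\chi+50\beta$ satisfies $\mathcal A_hv(t)<v(t)$. So $v$ cannot attain its minimum over $[a,b]$ at an interior point. As $v(a)=v(b)=0$, this proves (1).

*Uniform bounds.* The hypothesis with $h=1$ gives $\psi\ge-5M$ at $0,\pm1$. By (1) on $[-1,0]$ and $[0,1]$, the function $p=\psi+30M$ is nonnegative on $[-1,1]$. Also,
$$\int_{-1}^1(1-|u|)p(u)\,du=\varphi(1)+\varphi(-1)-2\varphi(0)+30M\le34M. \tag{2}$$

On $[-1,1]$, the value $\varphi(t)$ equals the affine interpolant of $\varphi(\pm1)$ minus $\int G(t,u)\psi(u)\,du$. The Green function satisfies $0\le G(t,u)\le1-|u|$, so this integral lies in $[-30M,34M]$. Hence $|\varphi|\le35M$.

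For $-1\le t\le0$, inequality (1) on $[t,1]$ gives $p(u)\ge p(t)/4-50$ for $u\in[0,\frac12]$. By (2), $\frac38(p(t)/4-50)\le34M$, so $p(t)\le600M$. The case $t\ge0$ is symmetric. Hence $|\psi|\le600M$.

*The Hölder bound.* For $-\frac12\le s<t\le\frac12$, inequality (1) on $[s,1]$ gives
$$p(t)\ge p(s)-1200M(t-s)-62\sqrt{t-s}\ge p(s)-1300M\sqrt{t-s}.$$
Reflection gives the same inequality with $p(s)$ and $p(t)$ exchanged. ∎

Call $f$ *tame* if $E_f(x,h)\le|h|^q/4$ for all $x,h$. For $A\succ0$, vectors $u,b$ and a symmetric matrix $S$, write
$$|u|_A=\sqrt{u^TAu},\qquad |b|_A^*=\sqrt{b^TA^{-1}b},\qquad |S|_A=\max_{u\ne0}|u^TSu|/|u|_A^2 .$$

**Stencil$(x,A,D,V)$.** Here $D>0$, and $V$ is a subspace of dimension $k\le3$. Choose $U\in\mathbb R^{n\times k}$ with range $V$ and $U^TAU=DI$. Return a point $x^+$ minimizing $f$ over
$$\{x+Ut:\ t\in\{0,\pm1,\pm2\}^k\}.$$
Note that $|x^+-x|\le4|U|$.

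**Lemma 5.** There is an absolute constant $K\ge1$ with the following property. Suppose $f$ is tame, $A\succeq H(x)$ and $|U|^q\le D$. Put
$$M=\max\{1,\ (f(x)-f(x^+))/D\}.$$
Then, for all $u,u'\in V$ and all $y,z\in x+V$ with $|y-x|_A,|z-x|_A\le\sqrt D/32$,
$$|u^T(H(y)-H(z))u'|\le KM\big(|y-z|_A/\sqrt D\big)^{1/2}|u|_A|u'|_A .$$

*Proof.* Let $F(t)=(f(x+Ut)-f(x))/D$. Then $\nabla^2F(0)\preceq I$, and $E_F(t,w)\le|w|^q/4\le|w|^3$ for $|w|\le4$.

On the grid we have $F\ge-M$. Therefore, also on the grid,
$$F(t)\le-F(-t)+|t|^2+|t|^3\le55M.$$
Applying Lemma 4 to one coordinate at a time gives $|F|\le55\cdot35^3M$ on $[-1,1]^k$.

For $|s|\le\frac12$ and a unit vector $e$, apply Lemma 4 to $\alpha\mapsto F(s+\alpha e/4)$ and integrate the Hölder bound twice. If $Q_s$ is the quadratic Taylor polynomial of $F$ at $s$, this gives
$$|F(s+w)-Q_s(s+w)|\le C_1M|w|^{5/2}\qquad(|w|\le\tfrac18)$$
with an absolute constant $C_1$.

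Now let $|s|,|t|\le1/32$ and $d=|s-t|$. At the three points $s$ and $s\pm de$,
$$|Q_s-Q_t|\le(1+2^{5/2})C_1Md^{5/2}\le7C_1Md^{5/2}.$$
Taking the second difference and maximizing over $e$ gives $|\nabla^2F(s)-\nabla^2F(t)|\le28C_1Md^{1/2}$. Since $|Ua|_A=\sqrt D|a|$, this is the claim. Tracking the constants shows that $K=10^{12}$ works. ∎

## 3. One epoch

The algorithm consists of *epochs*, each run on a rescaled objective. In this section $f$ is any $C^2$ function, and tameness is assumed only where stated.

An epoch receives a point $x$, the integer $T$ and a finite-difference step $\tau>0$. Set
$$c=(100K)^{-2},\qquad \theta=c^2/4,\qquad R=16T/c,\qquad \Gamma=(16/c)^2T^{q-2},$$
$$\sigma=c/T^2,\qquad J=\lceil\log(5\sqrt\Gamma\,T^2)\rceil,\qquad \eta=1/(128T\sqrt n).$$
Then $R^q\le\Gamma R^2$. For $T=1$, none of these quantities depends on $q$.

In §§3.1–3.4 we suppose that $H(x)\succeq-3\Gamma I$, and we put
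$$B=H(x)+4\Gamma I\succeq\Gamma I,\qquad A_w=H(w)+5I.$$

Call $w$ *stable* if $|H(w)-H(x)|_B\le\frac12$. Equivalently,
$$\tfrac12B\preceq H(w)+4\Gamma I\preceq\tfrac32B .$$
If $w$ is stable and $A_w\succeq I$, then $A_w\preceq H(w)+4\Gamma I\preceq4\Gamma A_w$. Hence
$$B/(8\Gamma)\preceq A_w\preceq2B. \tag{3}$$

### 3.1 Linear algebra at a point

At certain points $w$ we need a unit vector $v_w$ and a routine for applying a symmetric matrix $Z_w$.

**Case $T=1$.** Evaluate $H(w)$. Let $v_w$ be a unit eigenvector for its least eigenvalue, and let $Z_w=A_w^{-1}$. Every point is called *accurate*.

**Case $T\ge2$.** We simulate products with $H(w)$ using one gradient each. Maintain an orthonormal basis $e_1,e_2,\dots$ of the span of the vectors multiplied so far. When $e_i$ is added, compute $d_i=(g(w+\tau e_i)-g(w))/\tau$ and define
$$\widetilde He_i=d_i+\sum_{l<i}(e_i^Td_l-e_l^Td_i)e_l .$$
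Products are answered by linearity. Call $w$ *accurate* if every computed $d_i$ satisfies $|d_i-H(w)e_i|\le\eta/n$.

For the analysis, complete the basis and set $d_i=H(w)e_i$ for the remaining indices. All answers are then exact products with one symmetric matrix $\widetilde H$, whose entries are $e_i^T\widetilde He_l=e_i^Td_l$ for $i\ge l$. If $w$ is accurate, then $|\widetilde H-H(w)|\le\eta$.

Let $\rho$ be the Chebyshev residual polynomial of degree $O(\sqrt\Gamma)$ with $\rho(0)=1$ and $|\rho|\le1/17$ on $[1/(16\Gamma),3]$. The polynomial $p(\lambda)=\frac{17}{20}(1-\rho(\lambda))/\lambda$ satisfies $\frac45\le\lambda p(\lambda)\le\frac9{10}$ on that interval. Define
$$Z_w=B^{-1/2}\,p\big(B^{-1/2}(\widetilde H+5I)B^{-1/2}\big)\,B^{-1/2}.$$

Next, draw a fresh $\xi$ uniformly from the unit sphere, and put
$$\widetilde S=B^{-1/2}(\widetilde H+3I)B^{-1/2},\qquad a=\mathcal C_k(I-\widetilde S)\xi .$$
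Here $\mathcal C_k$ is the Chebyshev polynomial of degree $k=\lceil C_2\sqrt\Gamma\log(2nT)\rceil$, and $C_2$ is a large absolute constant. Let $v_w$ be $B^{-1/2}a$ normalized, or any unit vector if $a=0$.

In both cases, call $w$ *missed* if $\lambda_{\min}(H(w))<-4$ but $v_w^TH(w)v_w>-\frac52$. Call $w$ *good* if it is stable, accurate and not missed. One evaluation of $H(w)$ decides all these properties.

**Lemma 6.**

(a) If $w$ is stable and accurate and $A_w\succeq I$, then $Z_w\succ0$ and $A_w\preceq Z_w^{-1}\preceq\frac43A_w$.

(b) Given the history before $\xi$ is drawn, the probability that $w$ is stable, accurate and missed is at most $1/(4T)$. For $T=1$, no point is missed.

*Proof.* The case $T=1$ is immediate, so let $T\ge2$.

(a) The matrix $\widetilde A=\widetilde H+5I$ lies between $\frac{15}{16}A_w$ and $\frac{17}{16}A_w$. By (3), the spectrum of $B^{-1/2}\widetilde AB^{-1/2}$ lies in $[1/(16\Gamma),3]$. Hence $Z_w\succ0$ and $\frac{10}9\widetilde A\preceq Z_w^{-1}\preceq\frac54\widetilde A$, which implies the claim.

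(b) Suppose $w$ is stable and $\lambda_{\min}(H(w))<-4$. A corresponding unit eigenvector $u$ has $u^T(H(w)+3I)u<-1$ and $u^TBu\le8\Gamma$. Put $\mu=1/(16\Gamma)$. Then $S=B^{-1/2}(H(w)+3I)B^{-1/2}$ has a unit eigenvector $e$ with eigenvalue $-\nu\le-2\mu$, and $e$ does not depend on $\xi$.

Let $t=1/(4T\sqrt n)$. By the standard bound on the sphere,
$$\Pr(|e^T\xi|<t)\le t\sqrt n=1/(4T).$$
Suppose that $|e^T\xi|\ge t$ and that $w$ is accurate. We show that $w$ is not missed.

Let $\Pi$ be the spectral projector of $\widetilde S$ for the eigenvalues at most $-\mu$. Since $|\widetilde S-S|\le\eta/\Gamma$,
$$|(I-\Pi)e|\le|(\widetilde S+\nu I)e|/\mu\le16\eta=t/2.$$
Hence $|\Pi\xi|\ge|e^T\Pi\xi|\ge t/2$.

By stability, $\widetilde S\preceq2I$. Also, $|\mathcal C_k|\le1$ on $[-1,1]$ and $\mathcal C_k\ge\frac12(1+\sqrt{2\mu})^k$ on $[1+\mu,\infty)$. Therefore
$$a^T\widetilde Sa\le2-\mu t^2(1+\sqrt{2\mu})^{2k}/16<0$$
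by the choice of $k$. Thus $v_w^TH(w)v_w<-3+\eta\le-\frac52$. ∎

### 3.2 A step

Given $y$, put $P(\zeta)=f(\zeta)+\frac52|\zeta-y|^2$, $Z=Z_y$ and $W=Z^{-1}$. The step generates trial points as follows.

1. Try $y\pm v_y$.
2. Let $\delta_0=(g(y)^TZg(y))^{1/2}$. If $\delta_0>c$, put $s=-cZg(y)/\delta_0$, try $y+s$ and Stencil$(y,W,1,\operatorname{span}\{s\})$, and stop.
3. Otherwise, starting from $y_0=y$, compute
$$b_i=\nabla P(y_i),\qquad s_i=-Zb_i,\qquad\delta_i=(b_i^TZb_i)^{1/2},\qquad y_{i+1}=y_i+s_i .$$
Stop at the first $i$ for which $\delta_{i+1}>\delta_i/2$ or $i+1=J$. Try Stencil$(y,W,1,\operatorname{span}\{y_i-y,s_i,s_{i+1}\})$. Then put $z=y_{i+1}$ and try $z\pm v_z$.

Each spanning vector has the form $Zb$ with $b$ known, so the required $W$-inner products are available without forming $W$. If an instruction is undefined because $Z$ does not exist or is not positive definite, the remaining instructions are skipped.

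The step *succeeds* if some trial point $y^+$ satisfies $|y^+-y|\le4$ and $f(y^+)\le f(y)-\theta$.

**Lemma 7.** Suppose $f$ is tame, $y$ is good and the step does not succeed. Then $z$ is defined, $|z-y|\le2c$ and $f(z)\le f(y)+\frac14$. If $z$ is also good, then
$$A_z\succeq I,\qquad|\nabla P(z)|_{A_z}^*\le\sigma. \tag{4}$$

*Proof.* If $w$ is good and $\lambda_{\min}(H(w))<-4$, tameness gives
$$\min_\pm f(w\pm v_w)\le f(w)+\tfrac12\big(-\tfrac52+\tfrac14\big)=f(w)-\tfrac98. \tag{5}$$
Since the step does not succeed, $A_y\succeq I$. Lemma 6 gives $A_y\preceq W\preceq\frac43A_y$. In particular, $W\succeq I$ and $W\succeq H(y)$. So Lemma 5 applies to the stencil, and $M=1$ because the step does not succeed.

If $\delta_0>c$, then $|s|_W=c$ and
$$f(y+s)\le f(y)-c\delta_0+\tfrac12(1+K\sqrt c)c^2\le f(y)-\theta,$$
a contradiction. So instruction 3 is executed.

Let $i$ be its final index. For $l\le i$ we have $|s_l|_W=\delta_l\le2^{-l}c$. Hence the segment $[y_i,y_{i+1}]$ lies within $W$-distance $2c$ of $y$. Since $b_i=-Ws_i$,
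$$b_{i+1}=(A_y-W)s_i+\int_0^1\big(H(y_i+ts_i)-H(y)\big)s_i\,dt .$$
Take the inner product with $-s_{i+1}$. Using $|A_y-W|_W\le\frac14$ and Lemma 5, we get
$$\delta_{i+1}^2\le\big(\tfrac14+K\sqrt{2c}\big)\delta_i\delta_{i+1}.$$
Thus $\delta_{i+1}\le\delta_i/2$. It follows that $i+1=J$ and $\delta_J\le2^{-J}c$.

Also $|z-y|\le|z-y|_W\le2c$. Lemma 5 along $[y,z]$ gives $f(z)\le f(y)+2c^2+(2c)^2\le f(y)+\frac14$.

If $z$ is good, then (5) forces $A_z\succeq I$. By (3) at $y$ and at $z$, we have $W\preceq\frac83B\preceq25\Gamma A_z$. Hence $|\nabla P(z)|_{A_z}^*\le5\sqrt\Gamma\,\delta_J\le\sigma$. ∎

### 3.3 An unstable point gives a large decrease

**Recover$(w)$.** Let $w$ be unstable and put $h=w-x$. Choose $u$ with $|u^T(H(w)-H(x))u|>\frac12|u|_B^2$.

- If $|h|_B^2\le c^2\Gamma R^2$, return Stencil$(x,B,\Gamma R^2,\operatorname{span}\{h,u\})$.
- Otherwise, return the better of $x+h/2$ and Stencil$(x,B,|h|_B^2/c^2,\operatorname{span}\{h\})$.

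**Lemma 8.** Suppose $|h|\le4T$. Then the returned point $x^+$ satisfies $|x^+-x|\le4R$. If also $f$ is tame and $f(w)\le f(x)+\frac14$, then $f(x^+)\le f(x)-T$.

*Proof.* In the first case $|U|\le R$ because $B\succeq\Gamma I$. In the second case $U=\pm h/c$, so again $|U|\le R$. This gives the distance bound.

In both cases the stencil parameter satisfies $D\ge\Gamma R^2\ge\max\{R^q,T\}$ and $|h|_B\le c\sqrt D$. So Lemma 5 applies. If $M>1$, the decrease exceeds $D\ge T$ and we are done. Suppose $M=1$.

In the first case, Lemma 5 gives $\frac12<K\sqrt c$, which is false. In the second case it gives, for $t\in[0,1]$,
$$h^TH(x+th)h\ge h^TH(x)h-\tfrac12|h|_B^2=\tfrac12|h|_B^2-4\Gamma|h|^2\ge128\Gamma T^2-64\Gamma T^2 .$$
Hence
$$f(x+h/2)\le\tfrac12(f(x)+f(w))-8\Gamma T^2\le f(x)-T.\qquad∎$$

### 3.4 The Newton phase

This phase starts from a point $z$ that satisfies (4) and $|z-y|\le2c$. It uses exact Hessians. Put $A=A_z$ and $z_0=z$. For $i=0,1,\dots$:

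1. If $|\nabla P(z_i)|\le1$, return $z_i$ as a *certificate*.
2. Set $s_i=-A_{z_i}^{-1}\nabla P(z_i)$ and $z_{i+1}=z_i+s_i$.
3. Test
$$\text{(a)}\ \ |H(z_{i+1})-H(z_i)|_A\le2^{-i-2},\qquad\text{(b)}\ \ |\nabla P(z_{i+1})|_A^*\le16^{-i-1}\sigma .$$
If (a) fails, let $u$ attain the norm in (a). If only (b) fails, let $u=A^{-1}\nabla P(z_{i+1})$. In either case, return $x^+=$ Stencil$(z,A,1,\operatorname{span}\{z_i-z,s_i,u\})$.

Let $j$ be the number of Newton steps taken.

**Lemma 9.** The phase is well defined, and $j\le1+\log|A|$. A certificate satisfies $|g|\le2$ and $H\succeq-5I$. If $f$ is tame and a test fails, then $f(x^+)\le f(z)-2^jT$.

*Proof.* When index $i$ is reached, all earlier tests have passed. Hence
$$A_{z_i}\succeq A/2,\qquad|s_i|_A\le2\sigma16^{-i},\qquad|\nabla P(z_i)|\le|A|^{1/2}16^{-i}.$$
The last inequality bounds $j$. The second shows that all iterates lie within $A$-distance $3\sigma$ of $z$. A certificate therefore has $|g(z_i)|\le1+5|z_i-y|\le2$. It has $H(z_i)\succeq-5I$ because $A_{z_i}\succ0$.

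Suppose $f$ is tame and a test fails at index $i$, so that $j=i+1$. Put $\omega=KM\sqrt{2\sigma}\,4^{-i}$, with $M$ as in Lemma 5.

If (a) fails, Lemma 5 gives $\omega>2^{-i-2}$. If only (b) fails, take the inner product of $u$ with
$$\nabla P(z_{i+1})=\int_0^1\big(H(z_i+ts_i)-H(z_i)\big)s_i\,dt .$$
Lemma 5 gives $|\nabla P(z_{i+1})|_A^*\le2\omega\sigma16^{-i}$, so $\omega>1/32$.

In both cases $\omega>2^{-i}/32$. Therefore
$$M>\frac{2^iT}{32K\sqrt{2c}}\ge2^{j}T.$$
Since $M>1$, it equals $f(z)-f(x^+)$. ∎

### 3.5 The epoch

To *audit* a point $w$, evaluate $H(w)$ and take the first action that applies:

- If $w$ is unstable, propose Recover$(w)$.
- If $w$ is inaccurate, end the epoch with outcome REFINE.
- If $w$ is missed, end the epoch with outcome MISS.

If none applies, $w$ is good and the epoch continues. The epoch runs as follows.

1. Evaluate $H(x)$. If it has a unit eigenvector $v$ with eigenvalue below $-3\Gamma$, propose the better of $x\pm Rv$.
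2. Otherwise, perform steps starting from $y=x$, moving to $y^+$ after each success. If $T$ steps succeed, propose the last point.
3. Otherwise, let $y$ be the point at which a step first did not succeed. Audit $y$. Check that $z$ is defined and $|z-y|\le2c$. Audit $z$.
4. Check (4) and run the Newton phase. If it returns a certificate, the outcome is CERTIFY. Otherwise, propose the point it returns.

A proposal $x^+$ ends the epoch. The outcome is DESCENT if
$$f(x^+)\le f(x)-\theta T(1+j), \tag{6}$$
where $j=0$ if the Newton phase was not run. If (6) or one of the checks fails, the epoch ends with outcome FAIL.

**Proposition 10.**

(a) If $f$ is tame, the outcome is not FAIL.

(b) MISS has probability at most $\frac12$. For $T=1$, the epoch is deterministic, and neither MISS nor REFINE occurs.

(c) Every audited or proposed point lies within distance $4R$ of $x$.

(d) The epoch uses at most $3+j$ Hessians. It uses $O(T^{q/2}\log(2nT)+j)$ function values and gradients, and only $O(1+j)$ if $T=1$.

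*Proof.* Every audited point lies within $4T$ of $x$. Together with Lemma 8 and the stencil's distance bound, this gives (c).

For (a), consider each way of proposing a point. In instruction 1, the decrease is at least $(3\Gamma R^2-R^q/4)/2\ge T$. In instruction 2, it is at least $\theta T$. By Lemma 7, every check that is reached passes, and every audited point has value at most $f(x)+\frac14$. Lemma 8 then gives (6) for Recover. Lemma 9 gives (6) for the Newton phase, because $2^jT-\frac14\ge\theta T(1+j)$.

Part (b) follows from Lemma 6(b) and a union bound over at most $2T$ points.

For (d), a step uses $O(1)$ function values and $O(J)$ gradients. For $T\ge2$ it also uses $O(\sqrt\Gamma(J+\log(2nT)))$ simulated products. Here $J=O(\log 2T)$ and $\sqrt\Gamma=O(T^{(q-2)/2})$. Each Newton step uses one gradient and one Hessian. ∎

## 4. Proofs of Theorems 1 and 2

**The algorithm.** Start with $x=x_0$ and $D=r=\tau=1$, and report $x_0$. Repeatedly run an epoch on
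$$f_{D,r}(\zeta)=f(r\zeta)/D$$
from the point $x/r$. Convert returned points back to the original coordinates, and update as follows.

| Outcome | Action |
|---|---|
| DESCENT | Move $x$ to the proposed point. |
| CERTIFY | Report the certificate and halve $D$. |
| FAIL | Halve $r$. |
| REFINE | Halve $\tau$. |
| MISS | Change nothing. |

Theorem 1 is the case $T=1$, in which the algorithm is deterministic and does not use $q$.

**Step 1: quality of the certificates.** The function $f_{D,r}$ is tame whenever $4Lr^q\le D$. By Proposition 10(a), $r$ is halved only when $4Lr^q>D$. Since $D$ never increases, we always have
$$\tfrac14(D/L)^{1/q}\le\tfrac12\big(D/(4L)\big)^{1/q}\le r\le1. \tag{7}$$

By Lemma 9, a certificate obtained with parameters $(D,r)$ satisfies
$$|g|\le2D/r\le8L^{1/q}D^{1-1/q},\qquad\lambda_{\min}(H)\ge-5D/r^2\ge-80L^{2/q}D^{1-2/q}.$$
Since $1-2/q\ge\frac13$, it is $(\varepsilon_1,\varepsilon_2)$-stationary whenever
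$$D\le D_*:=80^{-3}\min\big\{(\varepsilon_1^q/L)^{1/(q-1)},\ (\varepsilon_2^q/L^2)^{1/(q-2)}\big\}.$$

So the algorithm has settled once it obtains a certificate with $D\le D_*$. We bound the work up to and including that epoch. Throughout this part of the run, $D>D_*/2$. Note that $\Delta/D_*=80^3N$ and $\log(1/D_*)=O(\Lambda)$.

**Step 2: DESCENT, CERTIFY and FAIL epochs.** By (6), a DESCENT epoch lowers the original objective by at least $\theta T(1+j)D_*/2$. Hence
$$\sum_{\text{DESCENT epochs}}(1+j)=O(N/T). \tag{8}$$
There are $O(\Lambda)$ CERTIFY epochs, since each halves $D$. By (7), there are also $O(\Lambda)$ FAIL epochs.

**Step 3: polynomial bounds at audited points.** By (8), Proposition 10(c) and $r\le1$, every audited point $w$ lies within some distance $\varrho=O(N+T)$ of $x_0$ in the original coordinates. Assumption (E$_q$) at $x_0$, together with $f(x_0-h)\ge f_*$, gives
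$$0\le f(x_0+h)-f_*\le2\Delta+|H(x_0)||h|^2+L|h|^q .$$
Thus, on the ball of radius $\varrho+4$ about $x_0$,
$$0\le f-f_*\le G:=2\Delta+(|H(x_0)|+4L)(\varrho+4)^4,$$
and $\log G=O(\Lambda+\log T)$.

For a unit vector $e$, apply Lemma 4 to $t\mapsto(f(w+te)-f_*)/L$ with $M=G/L$. This gives $|H(w)|\le600G$. The matrix $A$ in any Newton phase therefore has norm at most $5+1200G/D_*$. By Lemma 9, every epoch has
$$j=O(\Lambda+\log T). \tag{9}$$

Next, apply Lemma 5 to the tame function $f/(4L)$ and Stencil$(w,D_0I,D_0,\operatorname{span}\{h,u\})$, where $D_0=150G/L$ and $u$ is arbitrary. Here $|U|=1$ and $M=1$. We obtain
$$|H(w+h)-H(w)|\le600KG|h|^{1/2}\qquad(|h|\le1/32).$$
For $\tau\le1/32$, the difference quotients of $f_{D,r}$ at an audited point thus have error at most $1200KG\sqrt\tau/D_*$. This is below $\eta/n$ after $O(\Lambda_T)$ halvings of $\tau$. So there are $O(\Lambda_T)$ REFINE epochs.

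**Step 4: totals.** For $T=1$ there are no MISS or REFINE epochs. Step 2, (9) and Proposition 10(d) give $O(N+\Lambda^2)$ evaluations. This proves Theorem 1.

For general $T$, the number of epochs other than MISS is always $O(N/T+\Lambda_T)$. Given the past, an epoch is a MISS with probability at most $\frac12$. So each run of consecutive MISS epochs has expected length at most one, and the expected total number of epochs is $O(N/T+\Lambda_T)$.

Newton steps occur only in DESCENT, CERTIFY and FAIL epochs. By Step 2 and (9), there are $O(N/T+\Lambda_T^2)$ of them. Proposition 10(d) now gives both evaluation bounds of Theorem 2.

Finally, take $T=\lceil(m/\ell)^{2/q}\rceil$. If $m\le\ell$, then $T=1$ and $m\le m^{1-2/q}\ell^{2/q}$, so Theorem 1 gives the cost bound. Otherwise $T\asymp(m/\ell)^{2/q}$ and $\log(2nT)=O(\ell)$. Then $m/T$ and $T^{(q-2)/2}\ell$ are both $O(m^{1-2/q}\ell^{2/q})$, and $T^{q/2}\ell=O(m)$. Substituting completes the proof. ∎

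## 5. Proof of Theorem 3

We use the resisting-oracle method (see [3]) with a polynomial chain. For $u\in\mathbb R^k$, set $u_0=1$ and $u_{k+1}=0$, and define
$$p(u)=\sum_{i=1}^k\big(\tfrac14u_i^4-u_i^3-u_{i-1}^2u_i\big).$$
Then $p(0)=0$ and $E_p(u,h)=\frac12\sum_ih_i^4\in[0,\frac12|h|^4]$. Young's inequality $u_{i-1}^2|u_i|\le\frac23|u_{i-1}|^3+\frac13|u_i|^3$ gives
$$p(u)\ge-\tfrac23+\sum_{i=1}^k\big(\tfrac14u_i^4-2|u_i|^3\big)\ge-109k .$$

The first derivatives, and the only second derivatives that can be nonzero, are
$$\partial_ip=u_i^3-3u_i^2-u_{i-1}^2-2u_iu_{i+1},$$
$$\partial_i^2p=3u_i^2-6u_i-2u_{i+1},\qquad\partial_{i-1}\partial_ip=-2u_{i-1}.$$

**The gradient is large when $u_k=0$.** Suppose that $u_k=0$ and $|\nabla p(u)|\le\frac14$. Whenever $u_i^2,u_{i+1}^2\le\frac12$, we have
$$u_{i-1}^2\le\tfrac14-2u_i^2-2u_iu_{i+1}\le\tfrac14+\tfrac12u_{i+1}^2\le\tfrac12 .$$
Backward induction from $i=k$ gives $u_0^2\le\frac12$, a contradiction. Hence $|\nabla p(u)|>\frac14$ whenever $u_k=0$.

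**Each query reveals one direction.** Put $r=(2\varepsilon/L)^{1/3}$ and $D=4\varepsilon r$. Define
$$f(x)=D\,p(e_1^Tx/r,\dots,e_k^Tx/r),$$
where the orthonormal vectors $e_i\in\mathbb R^{2k}$ are chosen as follows. When the algorithm makes its $i$th query, choose $e_i$ orthogonal to $e_1,\dots,e_{i-1}$ and to the first $i$ query points. This is possible because $2i-1<2k$.

At the $i$th query point, $u_l=0$ for all $l\ge i$. By the formulas above, the value, gradient and Hessian there depend only on $e_1,\dots,e_i$. So all answers are consistent with the final function $f$.

Each of the first $k$ queries has $u_k=0$, and therefore $|g|>D/(4r)=\varepsilon$. Finally,
$$0\le E_f(x,h)\le\frac{D|h|^4}{2r^4}=L|h|^4,\qquad f(0)-f_*\le109kD\le\Delta,$$
because $109\cdot4\cdot2^{1/3}<550$. ∎
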